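# Beyond the chain-density barrier: space–time product $3.096^n$ for the TSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andoni, Dallant, Kozma and Yu solved the traveling salesman problem with space–time product $3.18184^n$. They also proved that the set-system framework behind their algorithm cannot go below $3.1818^n$. We give a deterministic algorithm with product less than $3.096^n$, by replacing the single set system with a tree of nested ones. We extend their entropy formula to an exact formula for the optimal space–time tradeoff over all ways of evaluating the Bellman–Held–Karp recurrence, with arbitrary recomputation. This tradeoff is strictly better than the set-system tradeoff for every space bound $S^n$ with $1<S<2$.

## 1. Introduction

Logarithms and entropies are in base 2, except in Section 4. We write $h$ for the binary entropy function, and $O^*$ hides polynomial factors. Throughout, $U$ is uniform on $[0,1]$ and $B_t=\mathbf 1[U\le t]$.

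A *permutation problem of degree $q$* [KP] asks for
$$\bigoplus_{\pi}\ \bigotimes_{j=1}^n f_j\big(\{\pi_1,\dots,\pi_j\},\pi_{\max(1,j-q+1)},\dots,\pi_j\big)$$
in a semiring, where $\pi$ ranges over the permutations of $[n]$. We assume that $q$ is constant, that $\oplus$ is idempotent, and that the semiring operations and the $f_j$ have polynomial cost. Examples are the asymmetric TSP with arbitrary weights, Directed Feedback Arc Set and Cutwidth.

### Previous results

The table lists the known values of $ST$ for algorithms with space $S^{n+o(n)}$ and time $T^{n+o(n)}$.

| Source | $ST$ |
|---|---|
| Bellman [B], Held–Karp [HK], Gurevich–Shelah [GS] | 4 |
| Koivisto–Parviainen [KP] | 3.9271 |
| Dallant–Kozma [DK] | 3.572 |
| Jabal Ameli–Nederlof–Wang [ANW] | 3.1861 |
| Andoni–Dallant–Kozma–Yu [ADKY] | 3.18184 |
| **This paper** | **3.096** |

To our knowledge, [ADKY] is the best previous classical bound for general weights; see also the November 2026 account in [M].

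The algorithms of [DK, ANW, ADKY] restrict the dynamic program to one set system, and repeat it over relabellings until all permutations are covered. By [ADKY, Theorem 1.1], this framework with space $2^{\sigma n}$ has optimal time exponent $\sigma+\iota_1(\sigma)$, where
$$\iota_1(\sigma)=\inf\{I(Z;U):\ H(B_t\mid Z)\le\sigma\text{ for all }t\in[0,1]\}.$$
Their Theorem 1.2 states that
$$3.1818<\inf_\sigma 2^{2\sigma+\iota_1(\sigma)}<3.18184.$$
They ask whether other techniques can do better.

### New results

**Theorem 1.** Every permutation problem as above, and in particular the TSP, can be solved deterministically in space $O^*(1.3216^n)$ and time $O^*(2.3426^n)$. The product of the two bases is less than $3.096$.

With this much space, the set-system framework needs time at least $2.50^n$. This follows from the bound $\iota_1(\sigma)\ge 2.1276-3\sigma$ in [ADKY, §6].

Theorem 1 is an instance of a general formula, which needs two definitions.

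**Definition.** A *tree witness* is a finite rooted tree with the following data.

* Each node $v$ has a closed interval $J_v$, and the root has $[0,1]$. An internal node $v$ has a finite set $P_v$ of interior points of $J_v$, called its *pivots*. They cut $J_v$ into the intervals of its children. For a leaf we put $P_v=J_v$.
* Each node has a finite-valued random variable $Z_v$. These variables are jointly distributed with $U$, and the variable of a parent is a function of the variable of each child.

Its *width* is $\max_v\sup_{t\in P_v}H(B_t\mid Z_v)$, and its *cost* is $\max_v I(Z_v;U)$. Let $\iota(\sigma)$ be the infimum of the costs of tree witnesses of width at most $\sigma$.

One-node trees give $\iota_1$.

**Definition.** A *prefix program* is a straight-line program whose registers, initially empty, hold sets of words over $[n]$. Its instructions are
$$r\leftarrow\{\text{empty word}\},\qquad r\leftarrow r'\cup r'',\qquad r\leftarrow\{wi:w\in r'\}\quad(i\in[n]).$$
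At the end, some register must hold exactly the $n!$ permutations. Let $T_n(\sigma)$ be the least length of a prefix program with at most $2^{\sigma n}$ registers.

For the TSP, union corresponds to taking a minimum, and appending a letter corresponds to extending a path by one city. So prefix programs model all input-independent schedules for the Bellman–Held–Karp recurrence. Entries may be computed partially, discarded and recomputed in any order.

**Theorem 2.** For every $0<\sigma\le1$,
$$\lim_{n\to\infty}\tfrac1n\log T_n(\sigma)=\sigma+\iota(\sigma).$$
Moreover, for every $\varepsilon>0$, permutation problems can be solved deterministically in space $O^*(2^{\sigma n})$ and time $O^*(2^{(\sigma+\iota(\sigma)+\varepsilon)n})$.

**Theorem 3.** For every $0<\sigma<1$ we have $\iota(\sigma)<\iota_1(\sigma)$.

For small space, the best previous TSP bounds also use the rule $(S,T)\mapsto(\sqrt S,2\sqrt T)$ of [DK, Lemma 3.4]. That rule applies to our algorithms too, so the improvement carries over.

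**Theorem 4.** We have $2\sigma+\iota(\sigma)\ge3/2$ for all $\sigma>0$, and $\iota(\sigma)\to2$ as $\sigma\to0$.

Thus the best base of the space–time product for prefix programs lies in $[2\sqrt2,\,3.096)$. We do not determine its numerical value. Also, prefix programs with $2^{o(n)}$ registers need $4^{n-o(n)}$ steps, which matches [GS]. These lower bounds concern prefix programs only.

### The idea, and what is borrowed

A set system must contain both halves of the optimal chain at once. The numbers of repetitions needed for the two halves therefore multiply.

We first guess a coarse colouring of the cities, which makes only the middle layer small enough to store. We then refine the colouring separately for the two halves. The halves communicate through the stored layer, so the numbers of repetitions for the refinements add.

The entropy viewpoint, and the use of a random coordinate in Section 5, come from [ADKY]. Derandomizing by greedy covers on groups of size $\sqrt n$ follows [ANW]. Splitting in the middle is from [GS], and passing tables through a recursion is in the spirit of [BBRS]. For quantum algorithms, Miyamoto [M] combines a colouring with a split of the tour, and checks colour profiles by tangent bounds similar to those in Section 4.

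## 2. Preliminaries

The bits $B_s$ and $B_t$ differ with probability $|s-t|$. Hence, for every $Z$,
$$H(B_s\mid B_t)\le h(|s-t|),\qquad |H(B_s\mid Z)-H(B_t\mid Z)|\le h(|s-t|).\tag{1}$$

To *reveal $X$ with probability $\eta$* means to adjoin a variable that equals $X$ or a blank symbol, according to an independent coin of bias $\eta$.

**Lemma 5.** The function $\iota$ is finite, nonincreasing and continuous on $(0,\infty)$. It does not change if the $Z_v$ may take infinitely many values.

*Proof.* Monotonicity is clear. Take a witness of width at most $\sigma$ and an integer $K$. At all nodes reveal $\lceil KU\rceil$ with probability $\eta$, using one common coin. The new width is at most $(1-\eta)\sigma+\eta/K$, and the cost grows by at most $\eta\log K$.

Starting from a constant variable and taking $\eta=1$ proves finiteness. For $K\ge2/\sigma$ we get
$$\iota((1-\eta/2)\sigma)\le\iota(\sigma)+\eta\log K,$$
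which proves continuity.

For the last claim, let $Z'_v$ record finely rounded values of $\Pr(U\le t\mid Z_v)$ for $t$ in a fine finite grid. By (1) and the uniform continuity of $h$, we can ensure $H(B_t\mid Z'_v)\le H(B_t\mid Z_v)+\varepsilon$ for all $t$. Replace $Z_v$ by the tuple of the $Z'_u$ on the path from the root to $v$. This tuple is a function of $Z_v$, so the cost does not grow. Now use continuity. ∎

## 3. From witnesses to algorithms

For strings $z,y$ of equal length, $\operatorname{type}(z,y)$ is the table that counts each pair $(z_i,y_i)$.

Fix finite alphabets $\mathcal X,\mathcal Y,\mathcal Z$ and a map $\varphi:\mathcal Z\to\mathcal X$. A table $N$ on $\mathcal Z\times\mathcal Y$ induces a table $\varphi N$ on $\mathcal X\times\mathcal Y$. An *$N$-refinement* of a string $x$ is a string $z$ with $\varphi(z_i)=x_i$ for all $i$, whose letter counts are the row sums of $N$.

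**Lemma 6.** Let $N$ be a nonnegative integer table of total $n$. Let $(Z,Y)$ have law $N/n$, and put $X=\varphi(Z)$. Let $x\in\mathcal X^n$ have the row sums of $\varphi N$ as its letter counts.

In time $2^{nI(Z;Y\mid X)+o(n)}$ and space $2^{o(n)}$ one can deterministically list $N$-refinements of $x$ with the following property. For every $y$ with $\operatorname{type}(x,y)=\varphi N$, some listed $z$ has $\operatorname{type}(z,y)=N$.

*Proof.* For a table $M$ of total $m$, take strings $x',y'$ of type $\varphi M$. Let $\rho(M)$ be the probability that a uniform $M$-refinement $z$ of $x'$ has $\operatorname{type}(z,y')=M$. By symmetry this depends only on $M$. Estimating multinomial coefficients gives
$$\rho(N)=2^{nH(Z\mid X,Y)-nH(Z\mid X)+O(\log n)}=2^{-nI(Z;Y\mid X)+O(\log n)}.$$

Fix $x'$. By averaging, some refinement serves at least a $\rho(M)$ fraction of any set of eligible strings $y'$. So the greedy algorithm finds, in time $2^{O(m)}$, a list of $O(m/\rho(M))$ refinements serving all of them.

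Cut $[n]$ into $r=O(\sqrt n)$ groups of size $O(\sqrt n)$. A *splitting* is a sequence of tables $M_1,\dots,M_r$ with sum $N$, where the row sums of $\varphi M_i$ are the letter counts of $x$ on group $i$. There are at most $R=(n+1)^{|\mathcal Z||\mathcal Y|r}=2^{o(n)}$ splittings.

For each splitting with $\prod_i\rho(M_i)\ge\rho(N)/R$, compute the $r$ greedy lists and output all concatenations, one at a time. This outputs at most $R^2n^{O(r)}/\rho(N)$ strings, within the stated time and space.

Now fix $y$, and let $z$ be a uniform $N$-refinement of $x$. Some splitting occurs as the sequence of types of $(z,y)$ on the groups with probability at least $\rho(N)/R$. Conditioned on the letter counts of $z$ in every group, the restrictions of $z$ to the groups are independent and uniform. So that probability is at most $\prod_i\rho(M_i)$. Hence this splitting is used, and one of its concatenations serves $y$. ∎

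**Proposition 7.** Suppose a tree witness has width at most $\sigma$ and cost at most $C$. For every $\varepsilon>0$, permutation problems can be solved deterministically in space $O^*(2^{(\sigma+\varepsilon)n})$ and time $O^*(2^{(\sigma+C+\varepsilon)n})$. There are prefix programs with the same bounds.

*Proof.* Choose $\delta<1/2$ with $h(\delta)<\varepsilon$. Choose a grid $0=t_0<\dots<t_L=1$ that contains all pivots and has gaps at most $\delta$. Let $Y=j$ when $U\in(t_{j-1},t_j]$.

Multiply the joint law of $(Y,(Z_v)_v)$ by $n$ and round it to an integer table of total $n$. Keep zero entries zero, and change the others by $O(1)$. Let $N_v$ be the marginal table of $(Z_v,Y)$. Let $k_j=t_jn+O(1)$ be the total of the entries with $Y\le j$.

For a permutation $\pi$, put $y^\pi_i=j$ if the position of $i$ in $\pi$ lies in $(k_{j-1},k_j]$. A colouring $z$ of $[n]$ by values of $Z_v$ is *good for $\pi$* if $\operatorname{type}(z,y^\pi)=N_v$.

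Consider a colouring $z$ at $v$ whose letter counts are the row sums of $N_v$. Let $\mathcal A_j(z)$ consist of the sets with exactly $\sum_{i\le j}N_v(c,i)$ elements of each colour $c$. We use three facts.

* $|\mathcal A_j(z)|\le2^{nH(B_{t_j}\mid Z_v)+o(n)}$.
* If $z$ refines a colouring $x$ at the parent, then $\mathcal A_j(z)\subseteq\mathcal A_j(x)$.
* If $z$ is good for $\pi$, then $\{\pi_1,\dots,\pi_{k_j}\}\in\mathcal A_j(z)$.

For a leaf with interval $[t_\alpha,t_\beta]$, define a family $\mathcal F(z)$ as follows. It contains $\mathcal A_\alpha(z),\dots,\mathcal A_\beta(z)$. For $\alpha\le j<\beta$, it also contains all supersets of members of $\mathcal A_j(z)$ of size less than $k_{j+1}$. This family has at most $2^{(\sigma+h(\delta))n+o(n)}$ members and can be listed in that time. If $z$ is good for $\pi$, it contains all prefix sets of $\pi$ of sizes $k_\alpha,\dots,k_\beta$.

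*The algorithm.* Keep a global dictionary $M$ from subsets of $[n]$ to sets of words. Absent entries are empty. Initially $M[\varnothing]$ holds the empty word. Call the following procedure at the root, with $x$ a constant string.

> **Run**$(v,x)$, where $J_v=[t_\alpha,t_\beta]$. For each $N_v$-refinement $z$ of $x$ listed by Lemma 6:
>
> 1. If $v$ is internal, call Run$(w,z)$ for its children $w$ from left to right.
> 2. If $v$ is a leaf, go through $A\in\mathcal F(z)$ by increasing size. For each $i\notin A$ with $A\cup\{i\}\in\mathcal F(z)$, append $i$ to the words of $M[A]$ and add the results to $M[A\cup\{i\}]$.
> 3. Delete all entries $M[A]$ with $k_\alpha<|A|<k_\beta$.

*Correctness.* The entry $M[A]$ only ever contains orderings of $A$. Fix $\pi$. Suppose that $v$ is the root or that $x$ is good for $\pi$. We claim that if the prefix of $\pi$ of length $k_\alpha$ is stored when Run$(v,x)$ starts, then its prefix of length $k_\beta$ is stored when the call ends.

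The call never deletes words of these two lengths. By Lemma 6, one iteration uses a colouring that is good for $\pi$. That iteration produces the longer prefix: directly at a leaf, and by induction at an internal node. This proves the claim. Hence $M[[n]]$ ends up holding exactly the permutations.

*Space.* Let $t_j$ be a pivot of $u$. Entries of size $k_j$ are written only by leaves below $u$, whose colourings refine the current colouring $z_u$ of $u$. These entries are deleted before $z_u$ changes. So their keys all lie in $\mathcal A_j(z_u)$, which has at most $2^{\sigma n+o(n)}$ members. Every other key is $\varnothing$, $[n]$, or a member of the current leaf's family.

*Time.* By Lemma 6 and the chain rule, the total number of iterations at $v$ is at most
$$2^{nI(Z_v;Y)+o(n)}\le2^{Cn+o(n)}.$$
The same bound holds for the time spent listing colourings. Each leaf iteration takes time $2^{(\sigma+h(\delta))n+o(n)}$, and deletions can be charged to insertions. The tree has constant size, so the time bound follows.

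The dictionary operations form a prefix program. To solve a permutation problem, represent a set of words by the semiring sums of their partial products, grouped by their last $q$ letters. Appending a letter takes polynomial time by distributivity. Union is coordinatewise $\oplus$, by idempotence. ∎

For the TSP, one can store an optimal word with each value and so recover a tour.

The upper bounds in Theorem 2 follow. Apply Proposition 7 to a nearly optimal witness of width slightly below $\sigma$, and use the continuity of $\iota$.

## 4. An explicit witness: proof of Theorem 1

In this section entropies are in **nats**. Put
$$\Phi(x,y)=(x+y)\ln(x+y)-x\ln x-y\ln y,\qquad 0\ln0=0.$$

The tree has a root with pivot $1/2$, and two leaves. The left leaf has a variable $Z_L\in\{a,b,c,d\}$. The root variable is $Z=1$ if $Z_L\in\{a,b\}$, and $Z=2$ otherwise.

The four integer columns of the table define the witness, in units of $1/20000$. The other columns are used to verify it.

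| $j$ | $a_j$ | $b_j$ | $c_j$ | $d_j$ | $\xi_j$ | $\Psi_j(\xi_j)$ | $\Psi_j'(\xi_j)$ | $R_j$ | $Q_j$ |
|---|---|---|---|---|---|---|---|---|---|
| 1 | 3560 | 468 | 120 | 0 | 15/16 | 5573.64 | 6.5 | 543.39 | 1447.09 |
| 2 | 420 | 108 | 10 | 4 | 1/2 | 5575.04 | −2.9 | 65.00 | 275.88 |
| 3 | 360 | 150 | 6 | 10 | 1/2 | 5575.03 | 4.3 | 71.64 | 319.54 |
| 4 | 320 | 186 | 4 | 18 | 1/2 | 5574.53 | −7.1 | 91.45 | 343.21 |
| 5 | 280 | 242 | 0 | 26 | 1/2 | 5574.72 | 7.2 | 104.63 | 360.44 |
| 6 | 220 | 254 | 0 | 36 | 1/2 | 5575.09 | −1.5 | 130.13 | 327.33 |
| 7 | 180 | 284 | 0 | 50 | 1/2 | 5575.00 | 0.0 | 164.00 | 309.87 |
| 8 | 138 | 316 | 0 | 64 | 1/2 | 5574.93 | −1.5 | 193.70 | 278.84 |
| 9 | 100 | 344 | 0 | 84 | 1/2 | 5574.87 | −1.6 | 231.35 | 236.85 |
| 10 | 260 | 1010 | 0 | 368 | 3/20 | 5571.65 | 0.3 | 872.64 | 643.74 |
| 11 | 162 | 638 | 0 | 9200 | | | | | 403.08 |
| total | 6000 | 4000 | 140 | 9860 | | | | 2467.93 | 4945.87 |

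**The distribution.** The integer entries of rows 1–10 sum to $10000$, of which $9200$ lies in columns $a,b$. Cut $[0,1/2]$ into ten consecutive intervals, the $j$-th of length $(a_j+b_j+c_j+d_j)/20000$. When $U$ is in the $j$-th interval, draw $Z_L$ with probabilities proportional to $(a_j,b_j,c_j,d_j)$.

For $U>1/2$, define $Z$ by requiring that $(3-Z,1-U)$ have the same law as $(Z,U)$. On this half, if $Z=2$ put $Z_L=d$. If $Z=1$, let $Z_L$ be $a$ or $b$ with probabilities $162/800$ and $638/800$, independently of $U$. Row 11 records the resulting masses on $(1/2,1]$.

The right leaf variable $Z_R$ is the mirror image: $(Z_R,3-Z,1-U)$ has the law of $(Z_L,Z,U)$. We take $Z_L$ and $Z_R$ independent given $(Z,U)$. By symmetry it suffices to check the root and the left leaf.

**The other columns.** Let $m_a,m_b,m_c,m_d$ be the column totals. For a colour $x$, a row $j\le10$ and $\xi\in[0,1]$, put $s_x=\sum_{i<j}x_i+\xi x_j$. Define
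$$\Psi_j(\xi)=\sum_x\Phi(s_x,m_x-s_x),\qquad\text{so that}\qquad \Psi_j'(\xi)=\sum_{x:\,x_j>0}x_j\ln\frac{m_x-s_x}{s_x}.$$
Also put
$$R_j=\Phi(a_j+b_j,\,c_j+d_j),\qquad Q_j=\Phi(a_j,b_j)+\Phi(c_j,d_j).$$
The table gives direct evaluations of these formulas. They are accurate to within $0.01$, or $0.1$ for $\Psi'_j$.

**Width.** At the root,
$$H(B_{1/2}\mid Z)=\Phi(800,9200)/10^4=0.27876\ldots<0.2788.$$

If $t$ lies a fraction $\xi$ of the way through the $j$-th interval, then $H(B_t\mid Z_L)=\Psi_j(\xi)/20000$. Since $a_j+b_j\ge400$, the Cauchy–Schwarz inequality gives, for $0<\xi<1$,
$$-\Psi_j''(\xi)=\sum_{x:\,x_j>0}\frac{x_j^2\,m_x}{s_x(m_x-s_x)}\ge\frac{4a_j^2}{6000}+\frac{4b_j^2}{4000}\ge\frac{4(a_j+b_j)^2}{10^4}\ge64.$$
Therefore
$$\max_{[0,1]}\Psi_j\le\Psi_j(\xi_j)+\frac{\Psi'_j(\xi_j)^2}{128}\le5575.1+\frac{8^2}{128}<5576.$$
So the width is at most $0.2788$ nats.

**Cost.** From the definition of the distribution,
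$$I(Z;U)=\ln2-\frac{\sum_jR_j}{10^4}<0.693148-0.24678=0.446368.$$
We have $\Phi(6000,4000)=6730.11\ldots$ and $\Phi(140,9860)=736.63\ldots$. Hence
$$I(Z_L;U\mid Z)=\frac{\Phi(6000,4000)+\Phi(140,9860)-\sum_jQ_j}{20000}<\frac{7466.8-4945.7}{20000}=0.126055.$$
The cost is the sum of these two quantities, which is less than $0.57245$ nats.

Finally,
$$e^{0.2788}=1.32154\ldots<1.3216,\qquad e^{0.2788+0.57245}=2.34257\ldots<2.3426,$$
and $1.3216\cdot2.3426=3.09598\ldots$. Proposition 7 with a small $\varepsilon$ proves Theorem 1. ∎

## 5. From programs to witnesses: the lower bound in Theorem 2

Take a shortest prefix program with at most $S=\lfloor2^{\sigma n}\rfloor$ registers, and let $T$ be its length. By Section 3, $T\le2^{O(n)}$.

**Traces.** Trace each permutation $\pi$ backwards from the output. At a union, pass to an operand containing the current word. At an append instruction, drop the last letter. Fix one such trace for each $\pi$.

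Consider a register value on a trace. All its words are completed to permutations by the same suffix, so they have the same set of letters. Call this set the *label* of the value. Every subset of $[n]$ occurs as a label, so $T\ge2^n\ge S$.

Put $A_k=\{\pi_1,\dots,\pi_k\}$, and let $s_1<\dots<s_n$ be the steps at which the trace appends letters. After each step $s$ with $s_k\le s<s_{k+1}$, some register holds a value with label $A_k$.

**Windows.** A *window of level* $\ell\ge0$ is a set of steps $\{jS2^\ell+1,\dots,(j+1)S2^\ell\}$. Two windows are nested or disjoint. For $1\le k<n$, let $D_k$ be the smallest window containing $s_k$ and $s_{k+1}$. Only $O(n)$ levels occur, with at most $2T/S$ windows on each. We need two facts.

**(i)** *Given $D_k$, there are at most $S$ possibilities for $A_k$.* If the level is 0, then $A_k$ labels the result of one of the at most $S$ instructions in $D_k$. Otherwise $s_k$ and $s_{k+1}$ lie in different halves of $D_k$. Then $A_k$ labels one of the at most $S$ values stored at the end of the first half.

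**(ii)** *Among the windows $D_k$ for a range of consecutive indices, one of highest level contains all the others.* Consecutive windows $D_k,D_{k+1}$ share the step $s_{k+1}$. The claim follows by induction, moving outwards from a window of highest level.

**The tree.** Fix $m\ge6$, let $n$ be large, and let $\pi$ be uniformly random. Cut $\{1,\dots,n-1\}$ into $m$ consecutive blocks of nearly equal size. In block $j$, let $k_j$ be the first index whose window has the highest level in the block.

The list of the $k_j$ and their levels has $n^{O(m)}$ possible values. Let $E$ be the event that it takes its most likely value, so $\Pr(E)\ge n^{-O(m)}$. From now on we condition on $E$. The $k_j$ and their levels are then constants. Put $k_0=0$ and $k_{m+1}=n$.

Build a binary tree from $[0,1]$ as follows. If $J_v$ has some points $k_j/n$ in its interior, choose one of highest level as its pivot, and put $W_v=D_{k_j}$. Otherwise $v$ is a leaf, and $W_v$ equals the variable of its parent.

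By (ii), applied to a union of consecutive blocks, the window of a parent contains the window of each child. Its level is fixed, so it is a function of the child's window. Each leaf interval has length at most $3/m$, and has its parent's pivot as an endpoint.

**The variables.** Let $Y_i=j$ if the position of $i$ in $\pi$ lies in $(k_j,k_{j+1}]$, and write $Y=(Y_1,\dots,Y_n)$. Choose $K$ uniformly from $[n]$, independently of $\pi$. Given $\pi$ and $K$, draw $U$ uniformly from $[k_j/n,k_{j+1}/n]$, where $j=Y_K$.

Exactly $k_{j+1}-k_j$ of the $Y_i$ equal $j$, so $U$ is uniform on $[0,1]$. The variables
$$Z_v=(W_v,K,Y_1,\dots,Y_{K-1})$$
therefore form a tree witness.

**Width.** At the pivot $p=k_j/n$ of $v$, we have $B_p=\mathbf 1[K\in A_{k_j}]$ almost surely. Each $Y_i$ determines whether $i\in A_{k_j}$. The chain rule and (i) give
$$H(B_p\mid Z_v)=\frac1n\sum_iH\big(\mathbf 1[i\in A_{k_j}]\bigm| W_v,Y_{<i}\big)\le\frac1nH(A_{k_j}\mid W_v)\le\sigma.$$
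Applying (1) at the leaves, the width is at most $\sigma+h(3/m)$.

**Cost.** Let $\Gamma=n!/\prod_j(k_{j+1}-k_j)!$, so that $\log\Gamma=nH(Y_K)-O(m\log n)$. Each value of $Y$ has conditional probability at most $1/(\Gamma\Pr(E))$. Hence $H(Y)\ge nH(Y_K)-O(m\log n)$. Also $H(W_v)\le\log(2T/S)$. Therefore
$$I(Z_v;U)=I(Z_v;Y_K)=H(Y_K)-\frac1nH(Y\mid W_v)\le\frac1n\log\frac TS+O\Big(\frac{m\log n}n\Big).$$

It follows that
$$\liminf_n\tfrac1n\log T_n(\sigma)\ge\sigma+\iota\big(\sigma+h(3/m)\big).$$
Letting $m\to\infty$ and using Lemma 5 completes the proof of Theorem 2. ∎

## 6. One set system is never optimal: proof of Theorem 3

Fix $0<\sigma<1$, and write $I^*=\iota_1(\sigma)$. This is finite, as $Z=\lceil KU\rceil$ with $K\ge1/\sigma$ shows.

The plan is to take an optimal one-node witness and lower its entropy at finitely many pivots, at almost no cost. We then erase a little of its information, and repair each interval between pivots separately.

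### Step 1: an optimal $Z$ exists

We may replace $Z$ by the conditional law $\nu$ of $U$ given $Z$. A witness is then the law of a random probability measure $\nu$ on $[0,1]$ whose mean is Lebesgue measure. These laws form a weakly compact set.

On this set, $I(Z;U)=\mathbb E\,D_{\rm KL}(\nu\,\|\,\mathrm{Leb})$ is lower semicontinuous. For each $t$, the quantity $\mathbb E\,h(\nu[0,t])$ is continuous, because $\nu\{t\}=0$ almost surely. So the infimum is attained.

Fix an optimal $Z$. Since $I^*<\infty$, the variable $U$ has conditional densities $f_z$, with continuous distribution functions $F_z$. Put
$$\phi(t)=H(B_t\mid Z)=\mathbb E\,h(F_Z(t))\le\sigma.$$

### Step 2: $I^*>1-\sigma$

We have $I^*=1-\phi(1/2)+I(Z;U\mid B_{1/2})\ge1-\sigma$. Suppose equality holds. Then $\phi(1/2)=\sigma$, and $f_Z$ is almost surely constant on each half of $[0,1]$. With $X=F_Z(1/2)$,
$$\phi(\tfrac12-s)+\phi(\tfrac12+s)=\mathbb E\big[h((1-2s)X)+h((1-2s)(1-X))\big].$$

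By concavity and monotone convergence, the right derivative at $s=0$ is $2\,\mathbb E[(1-2X)h'(X)]$. Since $\sigma<1$, the variable $X$ is not almost surely $1/2$. So this derivative is positive, possibly infinite. This contradicts $\phi\le\sigma$.

### Step 3: lowering the entropy at one point

Call a bounded measurable function $G(z,u)$ a *direction* if $\mathbb E[G(Z,U)\mid U]=0$. For small $\theta>0$, reweighting the law of $(Z,U)$ by $1+\theta G$ keeps $U$ uniform. Put
$$\ell(z,u)=\log f_z(u),\qquad c_t(z,u)=\begin{cases}-\log F_z(t)&u\le t,\\-\log(1-F_z(t))&u>t.\end{cases}$$

Conditional entropy is at most cross-entropy. Mutual information is at most the divergence from any product law. So the reweighted law satisfies
$$\phi_\theta(t)\le\phi(t)+\theta\,\mathbb E[Gc_t],\tag{2}$$
$$I_\theta\le\mathbb E\big[(1+\theta G)(\ell+\log(1+\theta G))\big]=I^*+\theta\,\mathbb E[G\ell]+O(\theta^2).\tag{3}$$
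All expectations here refer to the original law.

**Claim.** Suppose $\phi\equiv\sigma$ on an open interval $J$. Then there is $p\in J$ such that, for every $\kappa>0$, some direction $G$ satisfies
$$\mathbb E[Gc_p]\le-1,\qquad \mathbb E[Gc_t]\le\kappa\ \text{ for all }t,\qquad \mathbb E[G\ell]\le\kappa.$$

*Proof.* Given $Z$, the variable $V=F_Z(U)$ is uniform. For $s<t$ in $J$,
$$0=\phi(t)-\phi(s)=\mathbb E\big[h'(V)\,\mathbf 1[s<U\le t]\big].$$
So $\mathbb E[h'(V)\mid U=u]=0$ for almost every $u\in J$. But $h'(V)\ne0$ almost surely. Hence, for almost every $u\in J$, both $V<1/2$ and $V>1/2$ have positive probability given $U=u$.

For $\beta>0$ let $A^-=\{\beta\le V<1/2\}$ and $A^+=\{1/2<V\le1-\beta\}$. Define the direction
$$g=\mathbf 1_{A^+}\Pr(A^-\mid U)-\mathbf 1_{A^-}\Pr(A^+\mid U).$$
Then $g\,h'(V)\le0$. Fix $\beta$ so small that $\mathbb E[g\,h'(V)\mid U=u]<0$ on a subset of $J$ of positive measure.

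Put $\gamma_u(z)=g(z,u)f_z(u)$. The map $u\mapsto\gamma_u$ is integrable with values in the separable space $L^1(\mathrm{law}\ Z)$, so Lebesgue's differentiation theorem applies to it. Choose $p\in J$ that is a Lebesgue point of this map and of $u\mapsto\mathbb E[g\ell\mid U=u]$, and for which
$$\lambda:=-\mathbb E\big[\gamma_p(Z)\,h'(F_Z(p))\big]>0.$$

Let $G_\delta$ equal $g/\delta$ for $u\in(p-\delta,p]$, equal $-g/\delta$ for $u\in(p,p+\delta]$, and vanish elsewhere. This is a direction, and $\mathbb E[G_\delta\ell]\to0$ as $\delta\to0$.

Wherever $g\ne0$, monotonicity of $F_z$ gives $c_t\le\log(1/\beta)$ for all $t$. So in $\mathbb E[G_\delta c_t]$ we may truncate $c_t$ at this value. We may then replace $\gamma_u$ by $\gamma_p$, with an error $o(1)$ uniform in $t$.

Write $c_t^-(z)$ and $c_t^+(z)$ for the truncated values on $u\le t$ and on $u>t$. Integrating over $u$ gives
$$\mathbb E[G_\delta c_t]=\Big(1-\frac{|t-p|}\delta\Big)_+\,\mathbb E\big[\gamma_p(Z)\,(c_t^-(Z)-c_t^+(Z))\big]+o(1).$$
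As $t\to p$, the last expectation tends to $-\lambda$ by dominated convergence. So $G=2G_\delta/\lambda$ works for small $\delta$. ∎

### Step 4: the tree

By Step 2, we can fix $0<\kappa<\sigma$ with
$$2\kappa+(1+\kappa)(1-\sigma+\kappa)<I^*.\tag{4}$$
Choose $0<\rho<1/2$ with $h(\rho)<\sigma$ and $\sigma/(\sigma-h(\rho))\le1+\kappa$.

Every open subinterval of $[0,1]$ contains a point with $\phi<\sigma$, or a point given by the Claim. Choose such points $p_1,\dots,p_k$ that cut $[0,1]$ into intervals of length at most $\rho$. They are the pivots of the root, and all children of the root are leaves.

For the pivots given by the Claim, take directions with parameter $\kappa/k$, and let $G$ be their sum. Reweight the law by $1+\theta G$. For small $\theta$, (2) and (3) give
$$\phi_\theta\le\sigma+\kappa\theta,\qquad\phi_\theta(p_j)\le\sigma-(1-\kappa)\theta\ \text{ for all }j,\qquad I_\theta\le I^*+2\kappa\theta.$$

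Let the root variable $Z_0$ be blank with probability $\theta$, according to an independent coin, and equal to $Z$ otherwise. For small $\theta$,
$$\begin{aligned}
H(B_{p_j}\mid Z_0)&\le\sigma-\theta(\sigma-\kappa)+O(\theta^2)\le\sigma,\\
H(B_t\mid Z_0)&\le\sigma':=\sigma+\theta(1-\sigma+\kappa)\quad\text{for all }t,\\
I(Z_0;U)&\le I^*-\theta(I^*-2\kappa).
\end{aligned}$$

At a leaf $[s,s']$, additionally reveal $B_s$ with probability $\eta=(\sigma'-\sigma)/(\sigma'-h(\rho))$. By (1), for $t\in[s,s']$ the conditional entropy of $B_t$ is now at most $(1-\eta)\sigma'+\eta h(\rho)=\sigma$. The information grows by
$$\eta H(B_s\mid Z_0)\le\eta\sigma'\le(1+\kappa)\,\theta\,(1-\sigma+\kappa).$$

So this witness has width at most $\sigma$, and by (4) its cost is less than $I^*$. Lemma 5 allows variables with infinitely many values, so $\iota(\sigma)<I^*$. ∎

## 7. Limits of prefix programs: proof of Theorem 4

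Consider a witness of width at most $\sigma$ and cost $C$. Suppose each of the points $t_1,\dots,t_k$ lies in $P_u$ for some node $u$ on the path from the root to a fixed leaf $w$. Each such $Z_u$ is a function of $Z_w$, so
$$H(B_{t_1},\dots,B_{t_k})\le I(Z_w;U)+\sum_iH(B_{t_i}\mid Z_w)\le C+k\sigma.\tag{5}$$

**The product bound.** Let $v$ be the deepest node with $J_v\supseteq[1/4,3/4]$. Then $P_v$ contains a point $p\in[1/4,3/4]$. Let $t$ be the midpoint of the longer of $[0,p]$ and $[p,1]$. Then $t\in[1/4,3/4]$, so $t$ belongs to a leaf at or below $v$.

With $x=\min(p,1-p)\in[1/4,1/2]$, inequality (5) gives
$$C+2\sigma\ge h(x)+1-x\ge3/2.$$
The last step follows from concavity by checking the two endpoints.

**The limit.** Start from $[0,1]$ and descend the tree. Cut at one pivot at a time, always keeping the longer part. After reaching a leaf, continue by bisection. This gives nested intervals whose lengths tend to 0, each at least half as long as the previous one.

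Let $K_0=[0,1]$, and let $K_{j+1}$ be the last interval of the sequence with length at least $|K_j|/2$. Then $|K_{j+2}|<|K_j|/2$.

The threshold bits at the at most $4r$ endpoints of $K_1,\dots,K_{2r}$ almost surely determine all the indicators $\mathbf 1[U\in K_j]$ for $j\le 2r$. We have $h(x)\ge2(1-x)$ on $[1/2,1]$. So (5) and the chain rule give
$$C+4r\sigma\ge\sum_{j<2r}|K_j|\,h\Big(\frac{|K_{j+1}|}{|K_j|}\Big)\ge2(1-|K_{2r}|)\ge2-2^{1-r}.$$
Hence $\liminf_{\sigma\to0}\iota(\sigma)\ge2$.

For the reverse inequality, bisect to depth $r$, and let $Z_v$ record the bits $B_p$ at all pivots on the path from the root to $v$. This witness is the Gurevich–Shelah recursion. It has width $2^{-r}$ and cost $2-2^{1-r}$, so $\iota\le2$ everywhere. ∎

## References

[ADKY] A. Andoni, J. Dallant, L. Kozma, H. Yu. Optimal chain density, entropy, and space-time tradeoffs for the TSP. arXiv:2607.11311, 2026.

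[ANW] A. Jabal Ameli, J. Nederlof, S. Wang. Improved space-time tradeoffs for permutation problems via extremal combinatorics. FOCS 2026; arXiv:2604.05661.

[B] R. Bellman. Dynamic programming treatment of the travelling salesman problem. *J. ACM* 9 (1962).

[BBRS] G. Barnes, J. Buss, W. Ruzzo, B. Schieber. A sublinear space, polynomial time algorithm for directed s-t connectivity. *SIAM J. Comput.* 27 (1998).

[DK] J. Dallant, L. Kozma. Improved space-time tradeoff for TSP via extremal set systems. FOCS 2026; arXiv:2604.05645.

[GS] Y. Gurevich, S. Shelah. Expected computation time for Hamiltonian path problem. *SIAM J. Comput.* 16 (1987).

[HK] M. Held, R. Karp. A dynamic programming approach to sequencing problems. *J. SIAM* 10 (1962).

[KP] M. Koivisto, P. Parviainen. A space–time tradeoff for permutation problems. SODA 2010.

[M] M. Miyamoto. Faster quantum algorithms for TSP and more. arXiv:2611.33730, 2026.
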